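\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,bm,tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Schur positivity of claw-free strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E05; Secondary 05E10, 05C15}
\keywords{chromatic symmetric function, claw-free graph, Schur positivity, Stanley--Gasharov conjecture, strongly chordal graph, Young's orthogonal form}

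\begin{abstract}
The Stanley--Gasharov conjecture, that claw-free graphs have Schur-positive chromatic symmetric functions, was recently disproved. We prove that it holds for all strongly chordal graphs. This extends Gasharov's theorem for unit interval graphs to a class that allows unlimited branching. The proof passes back and forth between two kinds of positivity in the group algebra of the symmetric group. The result becomes false if we allow induced cycles of any one length greater than three.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Two positivity conjectures have guided the study of Stanley's chromatic symmetric function $X_G(\bm x)$ \cite{stanley95}. The first is the Stanley--Stembridge conjecture \cite{stanley95,stanstem}, which Guay-Paquet \cite{guaypaquet} reduced to the $e$-positivity of unit interval graphs. After many partial results, including those of Gebhard and Sagan \cite{gebhardsagan} and Tom \cite{tom} on chains of cliques, it was proved by Hikita \cite{hikita}. It has since been extended to chromatic quasisymmetric functions \cite{openai} and to proper circular arc graphs \cite{vailaya}. The second conjecture, recorded by Stanley \cite{stanley98} and credited to Gasharov, stated that every claw-free graph is Schur-positive. Gasharov \cite{gasharov} proved it for incomparability graphs, which include unit interval graphs. In 2026 it was disproved by Matherne and Morales \cite{mathernemorales} and by Prajapati \cite{prajapati}, and infinite families of counterexamples were given by Wang, Zhang, and Zhao \cite{wangzhangzhao}. It is therefore natural to ask how much of the conjecture survives. Outside the $e$-positive classes, Schur positivity has mostly been proved for one family of graphs at a time; see for example \cite{nets,cliquespiders,spiders}.\\

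In this paper, we prove the Stanley--Gasharov conjecture for strongly chordal graphs. Unit interval graphs are characterized by having no induced claw, hole, sun, or net. Our theorem says that Schur positivity persists when the net is removed from this list. The resulting graphs can branch like arbitrary trees and need not be $e$-positive. We have not been able to remove the sun as well, which would give all claw-free chordal graphs.\\

Our proof builds on two earlier ideas. Greene \cite{greene} showed that the sum of all permutations of an interval has nonnegative entries in Young's representations of the symmetric group. This property survives multiplication but depends on a linear order of the vertices. Pawlowski \cite{pawlowski} used positive semidefinite elements of the group algebra, together with Strahov's generalized characters \cite{strahov}, to prove Schur positivity for certain hyperforests and for two suitable graphs glued at one vertex. Semidefiniteness needs no order but is destroyed by multiplication. Our contribution is to show that for a graph rooted at a clique, each kind of positivity can be exchanged for the other as often as we like, and that these exchanges suffice to build every claw-free strongly chordal graph.\\

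In Section~\ref{section:background}, we review the graphs and the representation theory that we need. In Section~\ref{section:exchange}, we represent colourings of rooted graphs by elements $B$ of the group algebra and prove our exchange theorem (Theorem~\ref{thm:exchange}). It replaces an element with either kind of positivity by an element
\begin{equation}
B^\natural=\sum_{\lambda,\nu}\frac{\chi^\lambda(BE_{\lambda,\nu})}{\chi^\lambda(E_{\lambda,\nu})}E_{\lambda,\nu}
\end{equation}
with both kinds. In Section~\ref{section:chordal}, we prove Schur positivity for claw-free strongly chordal graphs (Theorem~\ref{thm:main}), deduce a total positivity property of their independence polynomials (Corollary~\ref{cor:toeplitz}), and show that no length of hole can be allowed (Proposition~\ref{prop:holes}). In Section~\ref{section:further}, we state some open problems.

\section{Background}\label{section:background}

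Let $G$ be a finite simple graph. We write $N(v)$ for the set of neighbours of a vertex $v$ and $N[v]=N(v)\cup\{v\}$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. A \emph{proper colouring} is a map $\kappa:V(G)\to\{1,2,\ldots\}$ that takes different values on adjacent vertices. The \emph{chromatic symmetric function} of $G$ is
\begin{equation}
X_G(\bm x)=\sum_{\kappa\text{ proper}}\ \prod_{v\in V(G)}x_{\kappa(v)}.
\end{equation}
We call $G$ \emph{Schur-positive} if $X_G(\bm x)$ is a nonnegative combination of Schur functions $s_\lambda$, and \emph{$e$-positive} if it is a nonnegative combination of elementary symmetric functions $e_\lambda$.\\

The \emph{claw}, the \emph{net}, and the \emph{sun} are shown in Figure~\ref{fig:graphs}. A \emph{hole} is an induced cycle of length at least four. A graph is \emph{claw-free} if it has no induced claw and \emph{chordal} if it has no hole. Every nonempty chordal graph has a vertex $v$ such that $N(v)$ is a clique \cite{dirac}.

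\begin{figure}[ht]
\caption{\label{fig:graphs}The claw, the net, and the sun}
\begin{tikzpicture}[scale=0.8]
\filldraw (0,0) circle (3pt);
\foreach \a in {90,210,330}{
  \draw (0,0)--(\a:1.3);
  \filldraw (\a:1.3) circle (3pt);}
\begin{scope}[xshift=4.5cm]
\draw (90:0.55)--(210:0.55)--(330:0.55)--cycle;
\foreach \a in {90,210,330}{
  \draw (\a:0.55)--(\a:1.3);
  \filldraw (\a:0.55) circle (3pt);
  \filldraw (\a:1.3) circle (3pt);}
\end{scope}
\begin{scope}[xshift=9cm]
\draw (90:1.3)--(210:1.3)--(330:1.3)--cycle;
\draw (30:0.65)--(150:0.65)--(270:0.65)--cycle;
\foreach \a in {90,210,330}{\filldraw (\a:1.3) circle (3pt);}
\foreach \a in {30,150,270}{\filldraw (\a:0.65) circle (3pt);}
\end{scope}
\end{tikzpicture}
\end{figure}

\begin{definition}
Let $\mathcal G$ be the class of chordal graphs with no induced claw and no induced sun.
\end{definition}

\begin{remark}
For $k\geq3$, the $k$-sun consists of a clique $w_1,\ldots,w_k$ and pairwise nonadjacent vertices $u_1,\ldots,u_k$ with $N(u_i)=\{w_i,w_{i+1}\}$, indices taken modulo $k$. By a theorem of Farber \cite{farber}, a graph is \emph{strongly chordal} if and only if it is chordal and has no induced $k$-sun for any $k\geq 3$. For $k\geq4$, the vertices $w_2,u_1,u_2,w_4$ induce a claw. So $\mathcal G$ is exactly the class of claw-free strongly chordal graphs. The graphs in $\mathcal G$ with no induced net are exactly the unit interval graphs \cite{roberts,wegner}.
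\end{remark}

\begin{example}\label{ex:net}
We have
\begin{align}
X_{\text{claw}}(\bm x)&=s_{31}-s_{22}+5s_{211}+8s_{1111},\\
X_{\text{net}}(\bm x)&=6e_{321}-6e_{33}+6e_{411}+12e_{42}+18e_{51}+12e_6\\
\nonumber&=6s_{321}+12s_{3111}+24s_{2211}+48s_{21111}+48s_{111111}.
\end{align}
So the claw is not Schur-positive, while the net, which is in $\mathcal G$, is Schur-positive but not $e$-positive.
\end{example}

We now turn to the group algebra $\R[S_n]$. Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, and regard $S_m$ as a subgroup of $S_n$ for $0\leq m\leq n$. For $I\subseteq[n]$, let $S_I$ be the group of permutations fixing every point outside $I$, and let
\begin{equation}
P_I=\frac1{|I|!}\sum_{\sigma\in S_I}\sigma.
\end{equation}
For $\lambda\vdash n$, let $S^\lambda$ be the corresponding irreducible real representation, which is absolutely irreducible. Let $\chi^\lambda$ be its character and $z_\lambda\in\R[S_n]$ its central idempotent. We will use three classical facts \cite{jameskerber,ec2}.

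\begin{enumerate}
\item[(R1)] (Young's orthogonal form) The representation $S^\lambda$ has an invariant inner product with an orthonormal basis $\{v_T\}$, indexed by the standard Young tableaux of shape $\lambda$, in which $\tau_i=(i\ i+1)$ acts by
\begin{equation}\label{eq:young}
\tau_iv_T=\frac1d\,v_T+\sqrt{1-\frac1{d^2}}\,v_{\tau_iT}.
\end{equation}
Here the nonzero integer $d$ is the content of $i+1$ minus the content of $i$ in $T$, and the second term is absent if $\tau_iT$ is not standard. Consequently, for $m\leq n$, the matrix of $B\in\R[S_m]$ on $S^\lambda$ is a direct sum of its matrices on representations $S^\nu$ with $\nu\vdash m$.

\item[(R2)] (Pieri rule) The image of $P_{[m+1,n]}$ on $S^\lambda$ is a multiplicity-free representation of $S_m$. It contains $S^\nu$ exactly when $\lambda/\nu$ is a horizontal strip.

\item[(R3)] (Schur--Weyl duality) Let $U=\R^N$, so that $U^{\otimes n}$ has a basis $\{u_c\}$ indexed by words $c\in[N]^n$. Let $S_n$ act by $\sigma u_c=\sgn(\sigma)u_{\sigma c}$, where $\sigma$ permutes the positions of $c$. Write $B_{d,c}$ for the matrix entries of $B\in\R[S_n]$ and $x_c=x_{c_1}\cdots x_{c_n}$. Then
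\begin{equation}\label{eq:schurweyl}
\sum_{c\in[N]^n}x_cB_{c,c}=\sum_{\lambda\vdash n}\chi^\lambda(B)s_{\lambda'}(x_1,\ldots,x_N).
\end{equation}
\end{enumerate}

Because of the sign in (R3), the element $P_I$ kills $u_c$ whenever $c$ has a repeated letter among the positions in $I$. This is how proper colourings will arise.

\section{Exchange theorem}\label{section:exchange}

In this section, we represent colourings of rooted graphs by elements of $\R[S_n]$, and we prove that two kinds of positivity of these elements can be exchanged. Fix a number $N$ of colours. Let $C_k$ be the set of words of $k$ distinct colours from $[N]$, so that $C_0$ consists of the empty word. All functions on $C_k$ take values in $\R[x_1,\ldots,x_N]$. The \emph{symmetrization} of such a function $f$ is
\begin{equation}
\overline f(c)=\frac1{k!}\sum_{\sigma\in S_k}f(\sigma c).
\end{equation}

\begin{definition}
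A \emph{root} of $G$ is an ordered clique $R=(v_1,\ldots,v_k)$. For $c\in C_k$, let
\begin{equation}
X_{G,R}(c)=\sum_\kappa\ \prod_{v\notin R}x_{\kappa(v)},
\end{equation}
summed over proper colourings $\kappa:V(G)\to[N]$ with $\kappa(v_i)=c_i$ for all $i$.
\end{definition}

Note that $X_{G,\emptyset}=X_G(x_1,\ldots,x_N)$ and that $\overline X_{G,R}$ does not depend on the order of $R$.

\begin{definition}
For $B\in\R[S_{m+k}]$, the \emph{partial trace} $\tr_m(B)$ is the matrix with rows and columns indexed by $[N]^k$ and entries
\begin{equation}
\tr_m(B)_{d,c}=\sum_{b\in[N]^m}x_bB_{bd,bc},
\end{equation}
where $bc$ denotes concatenation. For a function $f$ on $C_k$, let $D(f)$ be the diagonal matrix with entry $f(c)$ at $c\in C_k$ and entry $0$ at the other words of $[N]^k$. We say that $B$ \emph{represents} $f$ if
\begin{equation}\label{eq:represents}
\tr_m(B)=k!\,P_{[k]}D(f).
\end{equation}
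\end{definition}

The matrix on the right of \eqref{eq:represents} has entry $\sgn(\sigma)f(c)$ in position $(\sigma c,c)$, for $c\in C_k$ and $\sigma\in S_k$, and has zeros elsewhere. It does not change if we alter the diagonal entries of $D(f)$ outside $C_k$.

\begin{definition}
An element $B\in\R[S_n]$ is \emph{entrywise nonnegative} if, for every $\lambda\vdash n$, its matrix in the basis $\{v_T\}$ of $S^\lambda$ has nonnegative entries. It is \emph{semidefinite} if each of these matrices is symmetric and positive semidefinite. Equivalently, $B$ is semidefinite if $B=A^*A$ for some $A\in\R[S_n]$, where $*$ is the linear map with $\sigma^*=\sigma^{-1}$.
\end{definition}

Either property gives $\chi^\lambda(B)\geq0$ for all $\lambda$. Entrywise nonnegative elements are closed under products and, by (R1), under the inclusions $\R[S_n]\subseteq\R[S_{n+1}]$. Semidefinite elements are closed under relabelling the positions, under products of elements acting on disjoint sets of positions, and under $B\mapsto P_IBP_I$.\\

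Given $n=m+k$ and a horizontal strip $\lambda/\nu$ with $\lambda\vdash n$ and $\nu\vdash m$, define
\begin{equation}
E_{\lambda,\nu}=z_\lambda z_\nu P_{[m+1,n]}.
\end{equation}
By (R2), this element is the orthogonal projection onto a single copy of $S^\nu$ in $S^\lambda$, and it acts by zero on the other irreducible representations of $S_n$. We can now state the exchange theorem.

\begin{theorem}\label{thm:exchange}
Suppose that $B\in\R[S_{m+k}]$ represents a function $f$ on $C_k$. Then
\begin{equation}\label{eq:natural}
B^\natural=\sum_{\lambda,\nu}\frac{\chi^\lambda(BE_{\lambda,\nu})}{\chi^\lambda(E_{\lambda,\nu})}E_{\lambda,\nu}
\end{equation}
represents $\overline f$, where we sum over horizontal strips $\lambda/\nu$ with $\lambda\vdash m+k$ and $\nu\vdash m$. If $B$ is either entrywise nonnegative or semidefinite, then $B^\natural$ is both entrywise nonnegative and semidefinite.
\end{theorem}

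\begin{example}
Let $G$ be the path on three vertices. If the root is an end vertex, then $X_{G,R}$ is represented by $B=(1+\tau_2)(1+\tau_1)$. This element is entrywise nonnegative by \eqref{eq:young}, but it is not semidefinite because $B^*\neq B$. We find that
\begin{equation}
B^\natural=4E_{3,2}+E_{21,2},
\end{equation}
which has both properties. If instead the root is the middle vertex, then $X_{G,R}$ is represented by $B=(1+(1\ 3))(1+(2\ 3))$, and
\begin{equation}
B^\natural=4E_{3,2}-\tfrac12E_{21,2}+\tfrac32E_{21,11}.
\end{equation}
The negative coefficient is to be expected, because attaching a new vertex to this root produces the claw.
\end{example}

\begin{remark}
For $k=1$, the coefficients in \eqref{eq:natural} are, up to normalization, the generalized characters of Strahov \cite{strahov} that Pawlowski \cite{pawlowski} uses for graphs rooted at a vertex.
\end{remark}

Before proving Theorem~\ref{thm:exchange}, we treat a case in which semidefiniteness alone is enough. The line graph $L(F)$ of a forest $F$ is made of cliques glued in pairs at single vertices. When $F$ is a caterpillar, these are the $K$-chains of \cite{gebhardsagan,tom}. The following argument is essentially Pawlowski's method of two projections \cite{pawlowski}.

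\begin{proposition}\label{prop:forests}
Let $F$ be a forest with edge set $[n]$, and let $I_v$ be the set of edges at a vertex $v$. Let $P$ and $Q$ be the products of the $P_{I_v}$ over the two sides of a bipartition of $F$. Then
\begin{equation}
X_{L(F)}(\bm x)=\prod_{v\in V(F)}|I_v|!\ \sum_{\lambda\vdash n}\|PQ\|_\lambda^2\,s_{\lambda'},
\end{equation}
where $\|\cdot\|_\lambda^2$ is the sum of the squares of the matrix entries on $S^\lambda$.
\end{proposition}

\begin{proof}
Regard words $c,d\in[N]^n$ as colourings of the edges of $F$. If $P_{c,d}Q_{d,c}\neq0$, then $c$ and $d$ are proper and use the same set of colours at each vertex. For each colour, the two colour classes are then matchings covering the same vertices. Their symmetric difference is a union of cycles, so it is empty and $c=d$. For proper $c$, we have $P_{c,c}Q_{c,c}=1/\prod_v|I_v|!$. The result now follows from \eqref{eq:schurweyl} with $N\geq n$, because $\chi^\lambda(PQ)=\chi^\lambda((PQ)^*PQ)$.
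\end{proof}

In general, a vertex may lie in many maximal cliques and we will need products of many projections. We control these with the following lemma of Greene \cite{greene}, of which we include a short proof.

\begin{lemma}\label{lem:greene}
For every interval $[a,b]\subseteq[n]$, the element $P_{[a,b]}$ is entrywise nonnegative.
\end{lemma}

\begin{proof}
By \eqref{eq:young}, each $(1+\tau_i)/2$ acts on $S^\lambda$ as an orthogonal projection with nonnegative entries. Let $Q$ be the product of these projections for $a\leq i<b$, and let $W$ be the space of vectors fixed by $S_{[a,b]}$. Then $Q$ is the identity on $W$ and preserves $W^\perp$. If $\|Qv\|=\|v\|$, then each factor of $Q$ in turn must fix $v$, so $v\in W$. Therefore $Q$ has operator norm less than $1$ on $W^\perp$, and $P_{[a,b]}$ is the limit of the nonnegative matrices $Q^j$.
\end{proof}

We next describe how representatives behave when we change the root.

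\begin{lemma}\label{lem:operations}
Suppose that $B\in\R[S_{m+k}]$ represents a function $f$ on $C_k$.
\begin{enumerate}
\item (Adding) The element $(k+1)P_{[m+1,m+k+1]}B$ represents the function
\[(c_1,\ldots,c_{k+1})\mapsto f(c_1,\ldots,c_k).\]
\item (Forgetting) If $k\geq1$, then $B$ also represents the function
\[(c_2,\ldots,c_k)\mapsto\sum_{c_1\notin\{c_2,\ldots,c_k\}}x_{c_1}f(c_1,\ldots,c_k).\]
\item (Symmetrizing) The element $P_{[m+1,m+k]}BP_{[m+1,m+k]}$ represents $\overline f$.
\item (Conjugating) For $\sigma\in S_m$, the element $\sigma B\sigma^{-1}$ represents $f$.
\end{enumerate}
In particular, adding and forgetting preserve the existence of an entrywise nonnegative representative.
\end{lemma}

\begin{proof}
If $A$ acts only on the last $k$ positions, then $\tr_m(AB)=A\tr_m(B)$ and $\tr_m(BA)=\tr_m(B)A$, where on the right we shift these positions to $[k]$.

For (1), the partial trace $\tr_m$ of $B$, regarded as an element of $\R[S_{m+k+1}]$, is $k!P_{[k]}(D(f)\otimes1)$. Multiplying by $(k+1)P_{[k+1]}$ gives $(k+1)!P_{[k+1]}(D(f)\otimes1)$, as required.

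For (2), we have
\begin{equation}
\tr_{m+1}(B)_{d,c}=\sum_{a\in[N]}x_a\tr_m(B)_{ad,ac}.
\end{equation}
A summand can be nonzero only if $ac\in C_k$ and $d=\sigma c$ for some $\sigma\in S_{k-1}$. In that case it equals $x_a\sgn(\sigma)f(ac)$.

For (3), we use $P_{[k]}=P_{[k]}\sigma^{-1}$ to get
\begin{equation}
k!P_{[k]}D(f)P_{[k]}=\sum_{\sigma\in S_k}P_{[k]}\sigma^{-1}D(f)\sigma=k!P_{[k]}D(\overline f).
\end{equation}

Part (4) holds because $x_{\sigma b}=x_b$. The last statement follows from Lemma~\ref{lem:greene}.
\end{proof}

Joining two roots requires us to interleave two sets of positions. This can destroy entrywise nonnegativity, so here we use semidefiniteness.

\begin{lemma}\label{lem:join}
Suppose that functions $f_1$ on $C_{k_1}$ and $f_2$ on $C_{k_2}$ have semidefinite representatives. Define $f$ on $C_{k_1+k_2}$ by $f(cd)=f_1(c)f_2(d)$. Then $\overline f$ has a semidefinite representative.
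\end{lemma}

\begin{proof}
Let $B_i\in\R[S_{m_i+k_i}]$ be the representatives, and put $m=m_1+m_2$, $k=k_1+k_2$, and $P=P_{[m+1,m+k]}$. Relabel the positions of each $B_i$, keeping their order, so that $B_1$ acts on $[m_1]\cup[m+1,m+k_1]$ and $B_2$ acts on the rest of $[m+k]$. The partial trace then factors as a tensor product, so
\begin{equation}
\tr_m(B_1B_2)=k_1!\,k_2!\,P_{[k_1]}P_{[k_1+1,k]}\bigl(D(f_1)\otimes D(f_2)\bigr).
\end{equation}
Therefore $\binom k{k_1}PB_1B_2$ represents $f$. By Lemma~\ref{lem:operations}(3), the element $\binom k{k_1}PB_1B_2P$ represents $\overline f$. It is semidefinite because $B_1$ and $B_2$ are semidefinite and act on disjoint positions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let $n=m+k$ and $P=P_{[m+1,n]}$, and set
\begin{equation}
B'=\frac1{m!}\sum_{\sigma\in S_m}\sigma PBP\sigma^{-1}.
\end{equation}
By parts (3) and (4) of Lemma~\ref{lem:operations}, $B'$ represents $\overline f$. We claim that $B'=B^\natural$.

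The element $B'$ commutes with $S_m$ and satisfies $B'=PB'P$. So on each $S^\lambda$, it kills the kernel of $P$ and acts on the image of $P$ as an endomorphism of $S_m$-representations. By (R2) and Schur's lemma, it acts by a real scalar $b_{\lambda,\nu}$ on each summand $S^\nu$ of this image. Therefore $B'=\sum b_{\lambda,\nu}E_{\lambda,\nu}$. Because $E_{\lambda,\nu}$ commutes with $S_m$ and $PE_{\lambda,\nu}P=E_{\lambda,\nu}$, cyclicity of the trace gives
\begin{equation}
b_{\lambda,\nu}\chi^\lambda(E_{\lambda,\nu})=\chi^\lambda(B'E_{\lambda,\nu})=\chi^\lambda(BE_{\lambda,\nu}),
\end{equation}
which proves the claim.

Each $E_{\lambda,\nu}$ is an orthogonal projection, so it is semidefinite. It is also entrywise nonnegative, because $z_\lambda$ and $z_\nu$ act by diagonal matrices of zeros and ones by (R1), and $P$ is entrywise nonnegative by Lemma~\ref{lem:greene}. The trace of a product of two matrices is nonnegative if both have nonnegative entries, and also if both are positive semidefinite. So either hypothesis on $B$ gives $b_{\lambda,\nu}\geq0$ for all $\lambda$ and $\nu$. Then $B^\natural$ is a nonnegative combination of elements that have both properties.
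\end{proof}

\section{Strongly chordal graphs}\label{section:chordal}

In this section, we prove our main result.

\begin{theorem}\label{thm:main}
Every claw-free strongly chordal graph is Schur-positive.
\end{theorem}

We will prove a stronger statement about rooted graphs by induction. We first specify the roots that we allow.

\begin{definition}
For a clique $R$ of $G$, let $G^R$ be the graph obtained by adding one new vertex whose set of neighbours is $R$. We call $R$ \emph{admissible} if $G^R\in\mathcal G$. A root $(v_1,\ldots,v_k)$ is \emph{nested} if
\begin{equation}
N[v_1]\supseteq N[v_2]\supseteq\cdots\supseteq N[v_k].
\end{equation}
\end{definition}

Note that $\mathcal G$ is closed under taking induced subgraphs and that the empty clique is admissible in every $G\in\mathcal G$.

\begin{lemma}\label{lem:structure}
Let $R$ be an admissible clique of $G$.
\begin{enumerate}
\item For every $v\in R$, the set $N(v)\setminus R$ is a clique. In particular, it meets at most one component of $G-R$.
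\item If $u,v\in R$ have neighbours in the same component of $G-R$, then one of $N[u]$ and $N[v]$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the new vertex of $G^R$. Two nonadjacent vertices of $N(v)\setminus R$ would form a claw with $v$ and $r$, which proves (1).

For (2), let $A=N(u)\setminus R$ and $B=N(v)\setminus R$. By (1), these are nonempty cliques in one component of $G-R$. Suppose that there are vertices $a\in A\setminus B$ and $b\in B\setminus A$. If $A\cap B=\emptyset$, take a shortest path from $A$ to $B$ in $G-R$. It is induced, has at least one edge, and has no interior vertex in $A\cup B$, so it forms a hole with $u$ and $v$. Therefore there is some $y\in A\cap B$, and $y$ is adjacent to both $a$ and $b$. If $a$ and $b$ are adjacent, then $u,a,b,v$ is a hole. If they are not, then the triangle $u,v,y$ together with $a,b,r$ induces a sun in $G^R$. Both cases are impossible, so $A\subseteq B$ or $B\subseteq A$.
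\end{proof}

We now prove the rooted statement. Informally, we use entrywise nonnegativity while we move along an unbranched part of the graph, we use semidefiniteness where branches meet, and we use Theorem~\ref{thm:exchange} to pass between the two.

\begin{theorem}\label{thm:rooted}
Let $G\in\mathcal G$ and let $R$ be an admissible clique of $G$.
\begin{enumerate}
\item[(A)] If $R=(v_1,\ldots,v_k)$ is nested and $k\geq1$, then $X_{G,R}$ has an entrywise nonnegative representative.
\item[(B)] The function $\overline X_{G,R}$ has a representative that is both entrywise nonnegative and semidefinite.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the number of vertices of $G$. If there are none, then (A) is vacuous and (B) holds with the representative $1\in\R[S_0]$. So suppose that $G$ is nonempty and that both statements hold for all smaller graphs.\\

We first prove (A). Let $Y=N(v_k)\setminus R$ and $\ell=|Y|$. By Lemma~\ref{lem:structure}(1), $Y$ is a clique, and because $R$ is nested, every vertex of $Y$ is adjacent to every vertex of $R$. So $K=Y\cup R=N[v_k]$ is a clique.\\

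\textbf{Case 1: $N[v_1]=K$.} Then $N[v_i]=K$ for every $i$. Let $G'=G-R$. The clique $Y$ is admissible in $G'$, because $(G')^Y$ is isomorphic to the subgraph of $G$ induced by $V(G')\cup\{v_k\}$. By (B) for $G'$, the function $\overline X_{G',Y}$ has an entrywise nonnegative representative. Using Lemma~\ref{lem:operations}, we add $k$ times and then forget $\ell$ times. This gives an entrywise nonnegative representative of the function on $C_k$
\begin{equation}
c\mapsto\sum_{d:\ dc\in C_{\ell+k}}x_d\,\overline X_{G',Y}(d)=\sum_{d:\ dc\in C_{\ell+k}}x_d\,X_{G',Y}(d)=X_{G,R}(c).
\end{equation}
The first equality holds because the range of summation and the weight $x_d$ are invariant under permuting $d$. The second holds because each vertex of $R$ is adjacent to exactly the vertices of $Y$ in $G'$.\\

\textbf{Case 2: $v_1$ has a neighbour $w\notin K$.} Then $k\geq2$. Let $G'=G-v_k$ and $R'=K\setminus\{v_k\}$. The clique $R'$ is admissible in $G'$, because $(G')^{R'}$ is isomorphic to $G$.

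Every $y\in Y$ lies in $N(v_1)\setminus R$, which is a clique by Lemma~\ref{lem:structure}(1), and $y$ is adjacent to all of $R$. Therefore
\begin{equation}\label{eq:contain}
N[y]\supseteq N[v_1]\quad\text{for every }y\in Y.
\end{equation}
In particular, every vertex of $Y$ is adjacent to $w$. By Lemma~\ref{lem:structure}(2), applied to $G'$ and $R'$, we can order $Y$ as a nested root $(y_1,\ldots,y_\ell)$ of $G'$. By \eqref{eq:contain},
\begin{equation}
R'=(y_1,\ldots,y_\ell,v_1,\ldots,v_{k-1})
\end{equation}
is then a nested root of $G'$. By (A) for $G'$, the function $X_{G',R'}$ has an entrywise nonnegative representative. Since $N(v_k)=R'$, adding once gives such a representative for $G$ with the root $(y_1,\ldots,y_\ell,v_1,\ldots,v_k)$. Forgetting $\ell$ times gives one for $X_{G,R}$. This proves (A).\\

We now prove (B). By Theorem~\ref{thm:exchange}, it is enough to find a representative of $X_{G,R}$ or of $\overline X_{G,R}$ that has one of the two properties. If $R$ is nonempty and has a nested order, then (A) provides one. Two cases remain.\\

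\textbf{Case 3: $R$ is empty.} Because $G$ is chordal, it has a vertex $v$ such that $N(v)$ is a clique, and this clique is admissible in $G-v$. By (B) for $G-v$, the function $\overline X_{G-v,N(v)}$ has an entrywise nonnegative representative. We add once and then forget $|N(v)|+1$ times. As in Case~1, the symmetrization does not affect the resulting sum, so we obtain an entrywise nonnegative representative of $X_{G,\emptyset}$.\\

\textbf{Case 4: $R$ has no nested order.} Then there are $u,v\in R$ such that neither of $N[u]$ and $N[v]$ contains the other. Both vertices must have neighbours outside $R$, and by Lemma~\ref{lem:structure}, these lie in different components of $G-R$. Let $C$ be the vertex set of the component containing $N(u)\setminus R$. Let $R_1$ be the set of vertices of $R$ with a neighbour in $C$, and let $R_2=R\setminus R_1$, so that $u\in R_1$ and $v\in R_2$. Let $G_1$ be the subgraph induced by $C\cup R_1$, and let $G_2=G-V(G_1)$. Both graphs are smaller than $G$. Moreover, $R_i$ is admissible in $G_i$ because $G_i^{R_i}$ is an induced subgraph of $G^R$.

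By Lemma~\ref{lem:structure}(1), the edges between $G_1$ and $G_2$ are exactly those joining $R_1$ to $R_2$. Listing $R_1$ before $R_2$, we therefore have
\begin{equation}\label{eq:product}
X_{G,R}(cd)=X_{G_1,R_1}(c)\,X_{G_2,R_2}(d)
\end{equation}
whenever $cd$ has distinct letters. The symmetrization of \eqref{eq:product} is unchanged if we first symmetrize each factor. By (B) for $G_1$ and $G_2$, the functions $\overline X_{G_i,R_i}$ have semidefinite representatives. So by Lemma~\ref{lem:join}, $\overline X_{G,R}$ has a semidefinite representative. This proves (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\mathcal G$ and take $N\geq|V(G)|$. By Theorem~\ref{thm:rooted}(B), $X_{G,\emptyset}$ has a semidefinite representative $B$. By \eqref{eq:schurweyl} and \eqref{eq:represents},
\begin{equation}
X_G(x_1,\ldots,x_N)=\sum_\lambda\chi^\lambda(B)s_{\lambda'}(x_1,\ldots,x_N),
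\end{equation}
and every $\chi^\lambda(B)$ is nonnegative. The Schur polynomials of degree $|V(G)|$ in $N$ variables are linearly independent, so $X_G(\bm x)$ is Schur-positive.
\end{proof}

Because the claw is not Schur-positive, we obtain a characterization.

\begin{corollary}
Let $G$ be a strongly chordal graph. Then every induced subgraph of $G$ is Schur-positive if and only if $G$ is claw-free.
\end{corollary}

Following Stanley \cite{stanley98}, we can also restate Theorem~\ref{thm:main} in terms of independent sets. Take a variable $y_v$ for each vertex of $G$, and let
\begin{equation}
e_j^G=\sum_I\prod_{v\in I}y_v,
\end{equation}
summed over the independent sets $I$ of size $j$. In particular, $e_0^G=1$ and $e_j^G=0$ for $j<0$.

\begin{corollary}\label{cor:toeplitz}
If $G$ is claw-free and strongly chordal, then every minor of the matrix $(e^G_{j-i})_{i,j\geq0}$ is a polynomial in the $y_v$ with nonnegative coefficients.
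\end{corollary}

\begin{proof}
For a vector $\alpha=(\alpha_v)$ of nonnegative integers, form $G_\alpha$ by replacing each vertex $v$ by a clique of size $\alpha_v$ and completely joining the cliques of adjacent vertices. The claw, the sun, and the holes have no two vertices with the same closed neighbourhood, so $G_\alpha\in\mathcal G$. A proper colouring is a sequence of independent sets, so the Cauchy and Jacobi--Trudi identities give
\begin{equation}
\sum_\alpha X_{G_\alpha}(\bm x)\prod_v\frac{y_v^{\alpha_v}}{\alpha_v!}=\prod_{i\geq1}\sum_{j\geq0}e_j^Gx_i^j=\sum_\lambda\det(e^G_{\lambda_i-i+j})\,s_\lambda(\bm x).
\end{equation}
By Theorem~\ref{thm:main}, the homomorphism $h_j\mapsto e_j^G$ therefore sends every Schur function to a polynomial with nonnegative coefficients. Every nonzero minor of $(h_{j-i})$ is a skew Schur function, and hence a nonnegative combination of Schur functions.
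\end{proof}

Finally, we show that every hole must be excluded in Theorem~\ref{thm:main}. We do this by lengthening the cycles in the two counterexamples on twelve vertices from Prajapati's census \cite{prajapati}. We repeat the calculation for these two graphs so that the argument is self-contained.

\begin{proposition}\label{prop:holes}
For every $\ell\geq4$, there is a graph with no induced claw or sun, all of whose holes have length $\ell$, that is not Schur-positive.
\end{proposition}

\begin{proof}
We construct multigraphs $H_\ell$ and take their line graphs. To attach a \emph{tail} at a vertex $p$, join $p$ to a new vertex by two parallel edges, and join that vertex to a second new vertex by one edge. To form $H_4$, start with a cycle with edges $A,B,C,D$ in order. Attach a tail between $A$ and $B$ and another between $C$ and $D$, and attach a pendant edge at each of the other two vertices. To form $H_5$, start with a cycle with edges $A,B,C,D,E$, attach the same two tails, and attach one pendant edge between $B$ and $C$. To form $H_{\ell+2}$, replace a single edge on the cycle of $H_\ell$ by a path of three edges whose middle edge is tripled.

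Line graphs are claw-free. Holes of $L(H_\ell)$ come from cycles of $H_\ell$ of length at least four, so they have length $\ell$. Suppose that $L(H_\ell)$ has an induced sun. Because $H_\ell$ has no triangle, the three edges forming the central triangle of the sun share a vertex. An edge meeting exactly two of them would create a triangle in $H_\ell$ unless those two are parallel. But parallel edges have equal closed neighbourhoods in $L(H_\ell)$, so they cannot both lie in a sun.

We now work with four colours. Let $a,b,c,d$ be the colours of $A,B,C,D$. The tail between $A$ and $B$ contributes $2e_4(x_a+x_b)/(x_ax_b)$, and similarly for the other tail. So $X_{L(H_\ell)}=4e_4^2F_\ell$ for $\ell=4,5$, where
\begin{equation}
F_\ell=\sum(x_a+x_b)(x_c+x_d)\Bigl(\sum_{i\notin\{b,c\}}x_i\Bigr)\Bigl(\sum_{j\notin\{a,d\}}x_j\Bigr).
\end{equation}
The outer sum is over $a,b,c,d\in[4]$ with $a\neq b$, $b\neq c$, and $c\neq d$, and for $\ell=4$ we also require $d\neq a$. Expanding in monomial symmetric functions, we find that
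\begin{align}
F_4&=32m_{22}+80m_{211}+192m_{1111},\\
F_5-F_4&=6m_{31}+12m_{22}+30m_{211}+72m_{1111}.
\end{align}
The coefficients of $s_{1111}$ in $m_{31},m_{22},m_{211},m_{1111}$ are $2,1,-3,1$. Multiplying by $e_4$ in four variables adds a column of length four to each Schur polynomial. So the coefficient of $s_{3333}$ is $-64$ in $X_{L(H_4)}$ and $-40$ in $X_{L(H_5)}$.

In a proper edge colouring of $H_{\ell+2}$ with four colours, the first and last edges of the new path must have the same colour. Therefore $X_{L(H_{\ell+2})}=6e_4X_{L(H_\ell)}$ in four variables, and a negative Schur coefficient persists.
\end{proof}

\section{Further directions}\label{section:further}

By Example~\ref{ex:net} and Proposition~\ref{prop:holes}, neither the claw nor any hole can be dropped from the list of graphs excluded in Theorem~\ref{thm:main}. We do not know whether the sun can be.

\begin{conjecture}\label{conj:chordal}
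Every claw-free chordal graph is Schur-positive.
\end{conjecture}

Prajapati \cite{prajapati} found by computer that exactly two connected claw-free graphs with at most twelve vertices are not Schur-positive. These must be $L(H_4)$ and $L(H_5)$, so Conjecture~\ref{conj:chordal} holds in that range. We excluded the sun only in order to prove Lemma~\ref{lem:structure}(2). Suns arise when two branches are attached to overlapping parts of a clique, which suggests the following extension of Lemma~\ref{lem:join}.

\begin{problem}
Let $f_1$ on $C_{i+j}$ and $f_2$ on $C_{i+k}$ be functions with semidefinite representatives. Define $f$ on $C_{j+k}$ by
\begin{equation}
f(bc)=\sum_{a:\ abc\in C_{i+j+k}}x_af_1(ab)f_2(ac).
\end{equation}
Determine whether $\overline f$ must have a semidefinite representative.
\end{problem}

For unit interval graphs, the Schur coefficients count Gasharov's $P$-tableaux \cite{gasharov}. Our proof expresses the coefficients as traces and does not say what they count, even in the setting of Proposition~\ref{prop:forests}.

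\begin{problem}
Find a combinatorial interpretation of the Schur coefficients of $X_G(\bm x)$ for claw-free strongly chordal graphs $G$.
\end{problem}

\end{document}
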